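\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,bbm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\rno}{\rho^{\text{noFB}}}
\newcommand{\rfb}{\rho^{\text{wFB}}}
\allowdisplaybreaks

\begin{document}

\title{Timely Status Updating Over Erasure Channels Using Arbitrary Codes: The Second-Order Value of Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An energy harvesting sensor with a battery of size $B$ reports $k$-symbol samples of $M$ sources over a channel that erases each symbol with probability $q$. The minimum long-term average {\it age-of-information} (AoI) is studied over all sampling policies and {\it all causal codes}. A code may be nonlinear, may mix sources, may have unbounded memory, and may leave updates undelivered. The first-order term of the minimum AoI is the same with and without erasure feedback. The gain due to feedback is a second-order term, and it is determined here up to constant factors, uniformly in $M$, $k$ and $B$, once $Mk$ is large.

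For a single source, the gain is shown to be asymptotic to $\sqrt{qk\ln k}/(2(1-q))$ for every battery size. In particular, fixed redundancy coding is second-order optimal among all codes. For multiple sources with one-symbol updates, the gain is $\Theta(M^{2/3})$ until the battery size reaches order $M^{2/3}$, and falls to $\sqrt{qM\ln M}/(2(1-q))$ for large batteries. With a unit battery, a phase transition occurs at $M\asymp\sqrt{k}$. The main contribution is the converse. It shows that, without feedback, a code with nearly optimal AoI delivers an almost predictable set of updates, and that every such code must waste channel capacity.
\end{abstract}

\section{Introduction}

A remote monitor is only as useful as its data is fresh. The {\it age-of-information} (AoI) metric \cite{kaul,survey} measures freshness by the time since the newest delivered sample was taken. For a sensor that lives on harvested energy and transmits over a lossy link, a basic design question is how much freshness a feedback link buys.

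Arafa, Yang, Ulukus and Poor \cite{source} study this question for $M$ sources that share a sensor with a unit battery and a channel with erasure probability $q$. Each of their transmissions carries one raw sample. Their round robin policy, without feedback, has an AoI of $\frac{M(1+q)}{2(1-q)}+O(1)$. Their maximum-age-first policy, with feedback, has an AoI of $\frac{M}{2(1-q)}+O(1)$. This compares two particular policies. To find what feedback itself is worth, the sensor must be allowed to use its transmissions in any way, which includes coding. One then faces the problem posed for a single source by Najm, Telatar and Nasser \cite{najm}: find the smallest AoI that any causal code attains over an erasure channel without feedback.

In this paper, we answer this question to second order, for sources that are sampled at will. We allow any number of sources $M$, any update length $k$, and any battery size $B$. Let $L=Mk/(1-q)$ be the mean time needed to deliver one update of every source. We show that the gain due to feedback is of order
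\begin{align*}
\Phi=L\sqrt{\frac{1+\ln(b^3/L^2)}{b}},\qquad\text{where}\quad b=\max\left\{L^{2/3},\ \frac{k}{1-q},\ \min\{B,L\}\right\}.
\end{align*}
When $b\gg L^{2/3}$ we also find the constant, which is $\frac12\sqrt{q/(1-q)}$, outside two transitional ranges of $B$. When $b\asymp L^{2/3}$ our result is tight in order only.

The upper bound uses random linear coding. The difficulty lies in the converse. A block code must back off from capacity in order to be reliable, but a status updating code does not have to deliver any given message. It may deliver more updates when the channel is good and fewer when it is bad, and symbols that are not useful now may become useful later. Uncoded transmission, for instance, has no decoding delay and wastes no received symbol. Finite blocklength converses therefore do not apply directly. We first use a correlation inequality to show that a near-optimal AoI forces the set of delivered updates to be almost independent of the erasures. We then prove an entropy inequality, valid for all codes, which shows that such independence costs capacity.

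\subsection{Related Works}

Uncoded updating with harvested energy is studied over noiseless channels in \cite{wu,finite,bacinoglu}, and over erasure channels in \cite{feng,source}.

For coded updates of one source, Yates, Najm, Soljanin and Zhong \cite{yates} show that fixed redundancy coding without feedback comes within $O(\sqrt{k\ln k})$ of incremental redundancy with feedback. Baknina and Ulukus \cite{baknina} analyze such schemes with energy harvesting. Reference \cite{najm} formulates the problem over all causal encoders with error-free decoding, for a periodic source. It solves the case $k=1$, and treats $k>1$ within linear block codes. We adopt its notion of a code. For multiple sources, Singhvi and Mankar \cite{singhvi} combine round robin scheduling with a block code across sources, and find a gain over uncoded transmission that approaches the factor $1+q$. The first-order benefit of coding is thus due to \cite{yates,singhvi}. To our knowledge, no second-order converse over all codes was known, even for one source.

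Streaming codes that must deliver a prescribed message sequence are studied in, e.g., \cite{martinian,sahai,lee}. Our achievability proof uses the notion of information debt from \cite{martinian}. Our converse uses Harris's inequality \cite{harris} and the area theorem for extrinsic information transfer (EXIT) functions \cite{exit}. Roozbehani and Polyanskiy \cite{graceful} relate the bit error rate of a code to its EXIT function, and use the area theorem to limit the graceful degradation of linear codes. Lemma~\ref{lem:stable} below is in the same spirit, and applies to arbitrary encoders and an unspecified set of decoded messages.

\section{System Model}

A sensor observes $M$ sources. Units of energy reach it at the points of a unit-rate Poisson process. They are stored in an initially empty battery of size $B\in\{1,2,\dots\}\cup\{\infty\}$, and are discarded if the battery is full. A transmission takes no time, uses one energy unit, and carries one symbol of a finite field with $Q\geq2$ elements. A symbol may represent a whole packet. Several transmissions may occur at one instant if the battery allows it. Transmissions are erased independently with probability $q\in(0,1)$, and we write $p\triangleq1-q$.

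The sensor may sample any source at any time, finitely often in bounded intervals. A sample, or {\it update}, consists of $k$ symbols. The contents of all updates are independent and uniform. A transmitted symbol is an {\it arbitrary function} of the updates sampled up to that instant. The sampling times, the transmission times and the encoding functions form the {\it schedule}. We consider two cases:
\begin{enumerate}
\item {\it No updating feedback.} The schedule depends causally on the energy arrivals, and on a random seed.
\item {\it Perfect updating feedback.} The schedule may also depend on which earlier transmissions were erased.
\end{enumerate}
In both cases the schedule does not depend on the contents, so timing carries no data. The destination knows the schedule; in particular, time stamps are free, as in \cite{source}. An update is {\it decoded} once all contents consistent with the received symbols give it the same value. The model of \cite{source} is the case $k=B=1$, with each transmission restricted to be a fresh raw sample.

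The AoI $a_j(t)$ of source $j$ is $t$ minus the sampling time of its newest decoded update, or $t$ if there is none. Our goal is to characterize
\begin{align}
\rho^\omega\triangleq\inf\ \limsup_{T\to\infty}\ \bar a_T,\qquad \bar a_T\triangleq\frac{1}{MT}\sum_{j=1}^M\E\left[\int_0^Ta_j(t)\,dt\right],
\end{align}
where the infimum is over all policies without feedback ($\omega\equiv\text{noFB}$) or with feedback ($\omega\equiv\text{wFB}$).

Fix a source and a horizon $T\leq\infty$. Let $s_1<s_2<\dots$ be the sampling times of its updates that are decoded by time $T$, and let $s_0=0$. We call $y_i\triangleq s_i-s_{i-1}$ a {\it gap}. Let $d_i$ be the time from $s_i$ until an update of this source sampled at or after $s_i$ is decoded. Since $s_i+d_i$ is nondecreasing in $i$, we have for $t\leq T$
\begin{align}\label{eq:age}
a_j(t)=t-\max\{s_i:s_i\leq t\}+\sum_iy_i\one\{s_i\leq t<s_i+d_i\}.
\end{align}

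We use the following quantities throughout:
\begin{gather}
\kappa\triangleq\frac kp,\qquad L\triangleq M\kappa,\qquad \Delta\triangleq[\kappa-B]^+,\qquad \rho_0\triangleq\frac L2+\Delta,\\
b\triangleq\max\left\{L^{2/3},\kappa,\min\{B,L\}\right\},\qquad z\triangleq\frac{b^3}{L^2},\qquad \Phi\triangleq L\sqrt{\frac{1+\ln z}{b}}.
\end{gather}
Here $[\cdot]^+=\max\{\cdot,0\}$. An update needs $\kappa$ transmissions on average, and $\Delta$ is the time needed to harvest the part of this energy that does not fit in the battery. The parameter $b$ will be the best coding length. Since $L^{2/3}\leq b\leq L$, we have $1\leq z\leq L$. Moreover, uniformly as $L\to\infty$,
\begin{align}\label{eq:phi}
\frac{\Phi}{\sqrt L}\to\infty,\qquad\frac\Phi L\to0,\qquad\text{and}\qquad\frac\Phi b=\sqrt{\frac{1+\ln z}{z}}\leq1.
\end{align}
(For the first limit, note that either $L/b\geq L^{1/6}$ or $z\geq\sqrt L$.)

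The erasure probability is fixed. The letters $c$ and $C$ denote positive constants that depend only on $q$ and may change from line to line, and $C_\epsilon$ may also depend on $\epsilon$. Entropy $H$ and mutual information $I$ are in base $Q$, while $H_e$ and $I_e$ are in nats. Thus $H\leq2H_e$.

\section{The Minimum AoI}

\subsection{No Updating Feedback}

The next theorem is our main result. Its proof is in Appendix~\ref{app:main}, and rests on the lemmas of this subsection.

\begin{theorem}\label{thm:main}
There are constants $c,C,L_0>0$, depending only on $q$, such that for all $M,k,B,Q$ with $L\geq L_0$,
\begin{align}\label{eq:order}
c\,\Phi\leq\rno-\rho_0\leq C\,\Phi.
\end{align}
Along every sequence of systems with $z\to\infty$,
\begin{align}\label{eq:sharp}
\rno-\rho_0\geq\left(\frac12\sqrt{\frac qp}+o(1)\right)\Phi.
\end{align}
Equality holds in (\ref{eq:sharp}) if, in addition, $(i)$ $B\leq\kappa$, or $(ii)$ $B/\kappa\to\infty$ and $B/L\to0$, or $(iii)$ $B\geq L$.
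\end{theorem}

\subsubsection{Coded Round Robin Policies}

Let $m\triangleq\lfloor b/\kappa\rfloor$, so that $1\leq m\leq M$. Split the sources into $J\triangleq\lceil M/m\rceil$ groups of at most $m$ sources each. Note that $J\leq4L/b$.

\begin{definition}[Coded Round Robin]
The groups are served cyclically, one per frame. If the group of frame $f$ has $m_f$ sources, the frame consists of
\begin{align}
n_f=\left\lceil\frac{m_fk+\mu}{p}\right\rceil,\qquad\mu\triangleq\sqrt{pqb(1+\ln z)},
\end{align}
transmissions. The sensor waits until it holds $\min\{B,n_f\}$ energy units, samples the whole group, and spends these units at once. It makes any remaining transmissions of the frame as energy arrives. Every transmission is an independent, uniformly random linear combination of all symbols sampled so far.
\end{definition}

A frame that suffers too many erasures is not lost, because the surplus of later frames completes it. We have the following lemma (the proof is in Appendix~\ref{app:ach}):

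\begin{lemma}\label{lem:ach}
For $L\geq L_0$, the long-term average AoI of coded round robin is at most
\begin{align}
\rho_0+\frac{Jb}{L}\cdot\frac12\sqrt{\frac qp}\,\Phi+\Phi\,\one\{z=1\}+\frac{C\,\Phi}{\sqrt{1+\ln z}}.
\end{align}
\end{lemma}

\subsubsection{Near-Optimal Policies Are Predictable}

We now turn to the converse. Fix any policy and a finite horizon $T\geq L^2$. Let $D$ be the set of updates decoded by time $T$, and define the {\it wasted fraction of capacity}
\begin{align}
w\triangleq1-\frac{k\,\E|D|}{pT}.
\end{align}
For $0\leq h\leq T/L$, we call $[hL,(h+1)L)$ {\it block} $h$, and we let $\mathcal J_h\triangleq[(h-1)L,(h+4)L]\cap[0,T]$. For a closed interval $\mathcal I$, let $n(\mathcal I)$ be the number of transmissions in it, and let $\nu(\mathcal I)$ be the number of updates that are both sampled and decoded in it. The next two lemmas hold with or without feedback. Their proofs are in Appendices~\ref{app:fluct} and~\ref{app:decomp}.

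\begin{lemma}\label{lem:fluct}
We have $w\geq0$. Further, there are random variables $\zeta_h\geq0$ with $\E[\zeta_h^2]\leq CL$ such that, for every closed interval $\mathcal I\subseteq\mathcal J_h$,
\begin{align}
n(\mathcal I)&\leq B+|\mathcal I|+\zeta_h,\label{eq:f1}\\
\kappa\,\nu(\mathcal I)&\leq n(\mathcal I)+\zeta_h\qquad\text{if }B<\kappa.\label{eq:f2}
\end{align}
\end{lemma}

For each source, we count the time from its last $s_i$ until $T$ as a {\it final gap}. We define the {\it irregularity} of the policy as
\begin{align}\label{eq:R}
R\triangleq\frac1{MT}\,\E\left[\frac14\sum(y_i-L)^2+\sum y_i[d_i-\Delta]^+\right].
\end{align}
Both sums run over the gaps of all sources, and the second one omits the final gaps.

\begin{lemma}\label{lem:decomp}
Every policy satisfies $\bar a_T\geq\rho_0+\frac12Lw+R-C\sqrt L$.
\end{lemma}

It remains to show that $w$ and $R$ cannot both be small when there is no feedback. Let $S$ denote the energy arrivals and the seed, which now determine the schedule. Let $U$ denote the contents of all updates sampled by time $T$. Given $(S,U)$, only the erasures are random. Fix $0<\tau\leq L/4$ and $0<\delta\leq1/4$.

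\begin{definition}[Reliable Update]\label{def:rel}
The deadline of an update sampled at time $s$ is $\min\{T,s+\Delta+\tau\}$. The update is reliable if both of the following hold:
\begin{itemize}
\item[(A)] Given $(S,U)$, with probability at least $1-\delta$, it is decoded by its deadline and $D$ contains no other update of its source sampled within $3L/4$ of $s$.
\item[(B)] The block $h$ containing $s$ satisfies $\E[\zeta_h|S,U]\leq\tau$.
\end{itemize}
\end{definition}

The set $G$ of reliable updates is a function of $(S,U)$, and so it does not depend on the erasures. Two updates of one source that satisfy (A) are more than $3L/4$ apart, since otherwise their two events would be disjoint. The next lemma shows that $G$ accounts for nearly all of the channel's capacity. The proof is in Appendix~\ref{app:rel}.

\begin{lemma}\label{lem:rel}
Without feedback,
\begin{align}
\E|G|\geq\frac T\kappa\left(1-w-C\,\frac{R+\sqrt L}{\delta\tau}\right).
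\end{align}
\end{lemma}

\subsubsection{Predictable Policies Waste Capacity}

Consider $n$ symbols $X=(X_1,\dots,X_n)$ and side information $V$, both determined by a finite random variable $\Omega$. Let $A=(A_1,\dots,A_n)$ be independent and identically distributed (i.i.d.) Bernoulli$(r)$ variables, independent of $\Omega$. The output $Y_t$ equals $X_t$ if $A_t=1$, and is an erasure otherwise. We write $Y_{\sim t}$ for all outputs except $Y_t$.

\begin{lemma}\label{lem:stable}
Let $r\in[p/2,p]$ and $\epsilon\in(0,1)$. For every function $K$ of $(V,Y)$,
\begin{align}\label{eq:stable}
\sum_{t=1}^nH(X_t|V,Y_{\sim t})\leq\epsilon n+C_\epsilon\big(H(Y|A,V,K)+H_e(K|\Omega)\big).
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:stable}. We will take $K$ to be the decoded data. The lemma then says that if the decoded data explains most of what was received, and hardly depends on the erasures, then most symbols are redundant given the others. This remains true when the channel is made slightly worse. The last few received symbols therefore carry almost no information, which the next lemma makes precise.

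Fix a schedule, and let $U$ have {\it any} distribution that is independent of the erasures. A {\it window} $W$ is a set of $n$ consecutive transmissions. Let $Y$ and $A$ be its outputs and reception indicators, and let $V$ be all earlier outputs. Attach to $W$ a fixed set $\mathcal U$ of updates, with contents $U_{\mathcal U}$, and a subset $G_W\subseteq\mathcal U$ that is a function of $U$. Assume that, given $U$, each member of $G_W$ is decoded from $(V,Y)$ with probability at least $1-\delta$. For parameters $\epsilon\in(0,1/4)$ and $x,\bar n>0$, define
\begin{align}
\gamma&\triangleq x\sqrt{pq/\bar n},&\alpha&\triangleq\left(\delta e^{(1+2\epsilon)x^2/2}\right)^{\epsilon/(1+\epsilon)},\label{eq:gamma}\\
\chi_W&\triangleq k|\mathcal U|-H(U_{\mathcal U}|V),&\sigma_W&\triangleq pn-k\,\E|G_W|+3\chi_W+3\alpha n.\label{eq:sigma}
\end{align}

\begin{lemma}\label{lem:window}
There is a $\gamma_\epsilon\in(0,p/2]$, depending only on $\epsilon$ and $q$, with the following property. If $\gamma\leq\gamma_\epsilon$ and $\alpha\leq1/2$, and if either $n\leq\bar n$ or $\sigma_W\geq\epsilon pn/2$, then
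\begin{align}\label{eq:window}
H(Y|A,V)\leq pn-\gamma\big((1-2\epsilon)n-C_\epsilon\sigma_W\big).
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:window}. The converse in Theorem~\ref{thm:main} follows by cutting the transmissions into windows whose lengths are mostly $O(b)$, and adding up (\ref{eq:window}).

\subsection{Perfect Updating Feedback}

With feedback, no term of order $\Phi$ appears, and coding is not needed. The proof of the next theorem is in Appendix~\ref{app:fb}.

\begin{theorem}\label{thm:fb}
For all $M,k,B,Q$,
\begin{align}
\rho_0-C\sqrt L\leq\rfb\leq\rho_0+\frac{2\sqrt k}{p}.
\end{align}
Consequently, Theorem~\ref{thm:main} remains true with $\rfb$ in place of $\rho_0$.
\end{theorem}

We close this section with a remark. Both theorems also hold for the usual {\it slotted} erasure channel, which is used once at every integer time, upon setting $B=1$. Indeed, the converse uses the energy model only through (\ref{eq:f1}) and through the bounds $T$ and $6L$ on the expected number of transmissions in $[0,T]$ and in $\mathcal J_h$. In the achievability proofs, replacing exponential inter-arrival times by unit ones preserves the means and reduces the variances.

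\section{The Single Source Case}

For $M=1$ we have $b=z=L=\kappa$, and every battery size satisfies $(i)$ or $(iii)$ in Theorem~\ref{thm:main}. This gives the following result.

\begin{corollary}\label{cor:single}
For $M=1$ and $k\to\infty$, uniformly in $B$ and $Q$,
\begin{align}
\rno=\frac{k}{2(1-q)}+\left[\frac k{1-q}-B\right]^++(1+o(1))\frac{\sqrt{qk\ln k}}{2(1-q)},
\end{align}
and the last term is the gain due to feedback.
\end{corollary}

On the slotted channel, the minimum AoI is therefore $\left(3k+(1+o(1))\sqrt{qk\ln k}\right)/(2(1-q))$. This matches the upper bound that \cite{yates} derives for fixed redundancy coding with a tuned blocklength. Overlapping updates, convolutional structure and nonlinear maps cannot improve even the constant of its second-order term.

\section{The Multiple Sources Case}

We first let each update fill one transmission, as in \cite{source}. Substituting $k=1$ in Theorems~\ref{thm:main} and~\ref{thm:fb} gives the following result.

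\begin{corollary}\label{cor:multi}
For $k=1$ and $M\to\infty$, both $\rno$ and $\rfb$ are asymptotic to $\frac{M}{2(1-q)}$, and
\begin{align}
\rno-\rfb=\begin{cases}
\Theta\left(M^{2/3}\right),&B=O(M^{2/3}),\\[1ex]
(1+o(1))\dfrac{M}{2(1-q)}\sqrt{\dfrac{q\ln(B^3/M^2)}{(1-q)B}},\quad&M^{2/3}\ll B\ll M,\\[2ex]
(1+o(1))\dfrac{\sqrt{qM\ln M}}{2(1-q)},&B\geq\dfrac{M}{1-q}.
\end{cases}
\end{align}
\end{corollary}

For the policies of \cite{source}, the relative gain due to feedback tends to $q/(1+q)$. Over all policies for the same sensor and channel, it vanishes at the exact rate $M^{-1/3}$. The corollary also shows how a battery substitutes for feedback: stored energy lets the sensor send a long codeword without delay. This changes the order of the gain only after $B$ exceeds $M^{2/3}$, and even an infinite battery does not remove the gain.

We next fix a unit battery and let the update length vary.

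\begin{corollary}\label{cor:phase}
For $B=1$, or for the slotted channel, as $Mk\to\infty$,
\begin{align}
\rno-\rfb=\begin{cases}
(1+o(1))\dfrac{M\sqrt{qk\ln(k/M^2)}}{2(1-q)},\quad&M=o(\sqrt k),\\[2ex]
\Theta\left((Mk)^{2/3}\right),&\sqrt k=O(M).
\end{cases}
\end{align}
\end{corollary}

Below the transition, frames that hold a single update are second-order optimal. Above it, the optimal order is attained by frames of about $(M^2/k)^{1/3}$ updates.

\section{Conclusions}

The minimum AoI of an energy harvesting sensor over an erasure channel has been characterized to second order, over all sampling policies and causal codes. The order of the gain due to feedback has been found for all numbers of sources, update lengths and battery sizes with $Mk$ large. Its constant has been found for a single source, for long updates, and for large batteries.

The constant remains open when $b\asymp L^{2/3}$. It is also open when $B$ lies between $\kappa$ and $L$ and is comparable to one of them, where rounding the number of updates per frame matters. Channels other than the erasure channel, and correlated samples, are further directions.

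\appendix

\subsection{Proof of Lemma~\ref{lem:ach}}\label{app:ach}

We start with a general bound. Suppose that every update of a source is eventually decoded, and that its gaps are independent with finite second moments. Suppose also that $y_2,y_3,\dots$ are distributed as $y$, and that $\E[d_i|y_1,\dots,y_i]\leq\bar d$. By (\ref{eq:age}), the area under the age curve up to time $T$ is at most $\sum_i(y_i^2/2+y_id_i)\one\{s_{i-1}<T\}$. Wald's identity and the elementary renewal theorem then bound the long-term average AoI by
\begin{align}\label{eq:renewal}
\frac{\E[y^2]}{2\E[y]}+\bar d.
\end{align}

Under coded round robin no energy is discarded, and frame $f$ ends at energy arrival number $n_1+\dots+n_f$. A gap thus consists of $n_c$ inter-arrival times, where $n_c\leq L+J(\mu/p+1)$ is the length of a cycle. Hence
\begin{align}\label{eq:cycle}
\frac{\E[y^2]}{2\E[y]}=\frac{n_c+1}2\leq\frac L2+\frac{Jb}L\cdot\frac12\sqrt{\frac qp}\,\Phi+\frac{J+1}2.
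\end{align}

We now bound the delay. The {\it debt} is the number of sampled symbols minus the rank of the received equations. Whenever it is zero, all sampled updates are decoded. At debt $d\geq1$, a received symbol fails to reduce the debt with probability $Q^{-d}$, independently of the past. After the sampling instant, the debt is nonincreasing within a frame. We may therefore generate these failures from independent geometric variables, one for each frame and each level $d$. Let $\Gamma_f$ be the sum of these variables for frame $f$. For $0\leq\lambda\leq1/2$,
\begin{align}
\E\left[e^{\lambda\Gamma_f}\right]=\prod_{d\geq1}\frac{1-Q^{-d}}{1-e^\lambda Q^{-d}}\leq e^{C\lambda}.
\end{align}
Let $Z_f$ be the debt at the end of frame $f$, with $Z_0=0$, and let $\hat n_f$ be the number of symbols received in the frame. If $Z_f>0$, then $Z_f\leq Z_{f-1}+\xi_f$, where the variables $\xi_f\triangleq m_fk+\Gamma_f-\hat n_f$ are independent.

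Put $x^2=1+\ln z$ and $\lambda=x/\sqrt{pqb}$. Since $x^2\leq1+\ln L$ and $b\geq L^{2/3}$, we have $x^3/\sqrt b\to0$ as $L\to\infty$. Also, $n_f\leq b+\mu/p+1\leq2b$ for large $L$. Expanding the binomial moment generating function gives
\begin{align}
\ln\E\left[e^{\lambda\xi_f}\right]\leq-\lambda\mu+\frac{n_fpq\lambda^2}2+C(n_f\lambda^3+\lambda)\leq-\frac{x^2}2+\frac{Cx^3}{\sqrt b}.
\end{align}
Thus $\E[e^{\lambda\xi_f}]\leq\theta\triangleq\frac23z^{-1/2}$ for large $L$.

Let $r_f$ be the number of consecutive frames, starting with $f$, that end with positive debt. If $r_f\geq r\geq1$, go back to the last frame before $f$ that ended with zero debt. This shows that, for some $l\geq r$, the sum of the $l$ increments ending with $\xi_{f+r-1}$ is positive. By the Chernoff bound, $\Prob(r_f\geq r)\leq\sum_{l\geq r}\theta^l$. Hence $\Prob(Z_f>0)\leq\E[r_f]\leq C\theta$.

Let $v_f$ be the number of transmissions needed to receive $m_fk+\Gamma_f$ symbols, where the erasure sequence of the frame is extended by independent trials if needed. Then $\E[v_f-m_f\kappa]^+\leq C\sqrt b$. If $Z_{f-1}=Z_f=0$, the updates of frame $f$ are decoded within $[v_f-B]^+$ energy arrivals of their sampling. Otherwise, they are decoded within $2b(1+r_f)$ arrivals, and in that case $1+r_f\leq\one\{Z_{f-1}>0\}+2r_f$. These counts are independent of the energy process. We may therefore take
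\begin{align}\label{eq:delay}
\bar d=[b-B]^++C\sqrt b+Cb\theta.
\end{align}
If $z>1$ then $[b-B]^+\leq\Delta$, and if $z=1$ then $[b-B]^+\leq b=\Phi$. Finally, $J+1$, $\sqrt b$ and $b\theta$ are all at most $CL/\sqrt b=C\Phi/\sqrt{1+\ln z}$. Substituting (\ref{eq:cycle}) and (\ref{eq:delay}) in (\ref{eq:renewal}) proves the lemma.

\subsection{Proof of Lemma~\ref{lem:fluct}}\label{app:fluct}

Condition on the energy arrivals, the seed and the erasures. This fixes the schedule and leaves the contents $U$ uniform. Let $Y$ be all outputs up to time $T$. Given $Y$, only the updates outside $D$ are uncertain, so $H(U|Y)\leq H(U)-k\E|D|$. Under this conditioning, it follows that
\begin{align}\label{eq:count}
k\,\E|D|\leq H(Y).
\end{align}
The right side is at most the number of received symbols. The expected number of transmissions is at most $T$, so averaging gives $w\geq0$.

Next, $n(\mathcal I)$ is at most $B$ plus the number of energy arrivals in $\mathcal I$. Let $\zeta'$ be the largest excess of this number of arrivals over $|\mathcal I|$, among all $\mathcal I\subseteq\mathcal J_h$. Doob's $L^2$ inequality for the compensated Poisson process gives $\E[\zeta'^2]\leq CL$. If $B\geq\kappa$, we take $\zeta_h=\zeta'$.

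Now let $B<\kappa$. Then $N_h\triangleq n(\mathcal J_h)$ has mean at most $B+5L\leq6L$. For transmissions $u\leq v$ in $\mathcal J_h$, let $\hat n(u,v)$ be the number received among $u,\dots,v$. Let $\zeta''$ be the maximum of $[\hat n(u,v)-p(v-u+1)]^+$. Whether a transmission falls in $\mathcal J_h$ is determined by the energy arrivals, the seed and the earlier erasures. The centered reception counts thus form a martingale, and Doob's inequality gives $\E[\zeta''^2]\leq C\E[N_h]\leq CL$.

Condition again as in the first paragraph. Call an update {\it new} if it is sampled strictly after the time of transmission $u-1$; all updates are new if $u=1$. Let $\nu(u,v)$ be the number of new updates decoded from outputs $1,\dots,v$. Given the contents of the other updates, these outputs take at most $Q^{\hat n(u,v)}$ values. A value that decodes $l$ new updates has probability at most $Q^{-kl}$. Hence
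\begin{align}
\Prob\big(k\nu(u,v)\geq\hat n(u,v)+s\big)\leq Q^{-s}\leq2^{-s},\qquad s\geq0.
\end{align}
Let $\zeta'''$ be the maximum of $[k\nu(u,v)-\hat n(u,v)]^+$ over the at most $N_h^2$ pairs. By a union bound, its conditional second moment is at most $C(1+\ln(1+N_h))^2$. So $\E[\zeta'''^2]\leq CL$.

If $u$ and $v$ are the first and last transmissions in $\mathcal I$, then $\nu(\mathcal I)\leq\nu(u,v)$. If $\mathcal I$ has no transmissions, then $\nu(\mathcal I)=0$. Therefore $\zeta_h=\zeta'+(\zeta''+\zeta''')/p$ satisfies (\ref{eq:f1}) and (\ref{eq:f2}).

\subsection{Proof of Lemma~\ref{lem:decomp}}\label{app:decomp}

Consider a source $j$ with $n_j$ updates in $D$. Its $n_j+1$ gaps add up to $T$. Integrating (\ref{eq:age}) gives
\begin{align}\label{eq:area}
\int_0^Ta_j(t)\,dt=\frac12\sum_{i=1}^{n_j+1}y_i^2+\sum_{i=1}^{n_j}y_id_i
=LT-\frac{(n_j+1)L^2}2+\frac12\sum_{i=1}^{n_j+1}(y_i-L)^2+\sum_{i=1}^{n_j}y_id_i.
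\end{align}
By (\ref{eq:f1}) and (\ref{eq:f2}), every closed interval $\mathcal I\subseteq\mathcal J_h$ satisfies
\begin{align}\label{eq:mindelay}
\nu(\mathcal I)\geq1\quad\Longrightarrow\quad|\mathcal I|\geq\Delta-2\zeta_h.
\end{align}
(This is trivial if $\Delta=0$.) Let $s_i$ lie in block $h$. If $d_i<\Delta$, then $[s_i,s_i+d_i]\subseteq\mathcal J_h$ because $\Delta\leq L$, and (\ref{eq:mindelay}) applies. So in all cases $d_i\geq\Delta+[d_i-\Delta]^+-2\zeta_h$.

The gaps $y_i$ with $s_i$ in block $h$ add up to at most $2L+|y^*-L|$, where $y^*$ is the first of them. Also, $\sum_{i\leq n_j}y_i\Delta=\Delta T-\Delta y_{n_j+1}$. We bound the two resulting losses by
\begin{align}
2\zeta_h\left(2L+|y^*-L|\right)&\leq4L\zeta_h+4\zeta_h^2+\tfrac14(y^*-L)^2,\\
\Delta y_{n_j+1}&\leq2L^2+\tfrac14(y_{n_j+1}-L)^2.
\end{align}
No gap is used twice on the right sides. Hence (\ref{eq:area}) is at least
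\begin{align}
(L+\Delta)T-\frac{n_jL^2}2+\frac14\sum_{i=1}^{n_j+1}(y_i-L)^2+\sum_{i=1}^{n_j}y_i[d_i-\Delta]^+-3L^2-4\sum_h\left(L\zeta_h+\zeta_h^2\right).
\end{align}
Since $T\geq L^2$, the last two terms have expected size at most $CT\sqrt L$. We now sum over $j$, take expectations, and divide by $MT$. The lemma follows because $L^2\E|D|/(2MT)=L(1-w)/2$.

\subsection{Proof of Lemma~\ref{lem:rel}}\label{app:rel}

In this proof, $i$ ranges over all updates sampled by time $T$. Let $F_i$ be the event that $i$ is decoded by its deadline. Let $E_i$ be the event that $D$ contains another update of the same source, sampled within $3L/4$ of $i$. Let $g_i$ and $e_i$ be their probabilities given $(S,U)$. We say that $i$ is
\begin{itemize}
\item {\it crowded} if $i\in D$ and $E_i$ occurs;
\item {\it late} if $i\in D$ and neither $F_i$ nor $E_i$ occurs;
\item {\it missed} if $i\notin D$ and $E_i$ does not occur.
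\end{itemize}
Put $\beta\triangleq(R+1)T/(\kappa\tau)$. From (\ref{eq:R}), $\tau\leq L$ and $T\geq L^2$, we get
\begin{align}\label{eq:beta}
\frac{\E\sum(y-L)^2}{L^2}\leq4\beta,\qquad\frac{\E\sum y[d-\Delta]^+}{L\tau}\leq\beta,\qquad M\leq\frac{MT}{L^2}\leq\beta.
\end{align}

{\it Crowded updates.} Each one is an endpoint of a gap of length at most $3L/4$, and such a gap has $(y-L)^2\geq L^2/16$. Their expected number is thus at most $C\beta$.

{\it Late updates.} At most $M$ of them are the first member of $D$ for their source. Any other one, sampled at a time $s$ in block $h$, follows a gap $y>3L/4$. By (\ref{eq:beta}), the expected number of these with $d>\Delta+\tau$ is at most $C\beta$. If instead $d\leq\Delta+\tau$, then a later update of the source is decoded by time $s+\Delta+\tau$. That update is sampled after $s+3L/4$, so its delay is less than $\Delta-L/2$. By (\ref{eq:mindelay}), this forces $\zeta_h\geq L/4$, which has probability at most $C/L$. A block holds at most $2M$ late updates, and there are at most $2T/L$ blocks. So the expected number of late updates is at most $C\beta$.

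{\it Missed updates.} Run a replica of the system with the same $(S,U)$ and independent erasures. Then $\E\sum_ig_i\Prob(i\text{ missed}\,|S,U)$ is the expected number of updates that meet their deadline in the replica and are missed in the original. Those that are crowded in the replica contribute at most $C\beta$. For each source, the remaining ones are more than $3L/4$ apart, so a gap of length $y$ of the original contains at most $1+4y/(3L)$ of them. This number is at most $3$ if $y\leq3L/2$, and at most $12(y-L)^2/L^2$ otherwise. A missed update lies in a first gap, a final gap, or a gap longer than $3L/2$. By (\ref{eq:beta}), the total is at most $C\beta$.

We now use the absence of feedback in an essential way. Given $(S,U)$, the transmitted symbols are fixed, and receiving more of them can only enlarge the set of decoded updates. So $F_i$ and $E_i$ are increasing events of the independent reception indicators. Harris's inequality \cite{harris} states that two such events are nonnegatively correlated. Therefore
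\begin{align}
g_ie_i\leq\Prob(F_i\cap E_i|S,U)\leq\Prob(i\text{ crowded}\,|S,U).
\end{align}
Let $\phi_i\triangleq1-g_i+e_i$. Then $\phi_i\leq2e_i+\Prob(i\text{ late or missed}\,|S,U)$, and the three estimates above give
\begin{align}
\E\sum_ig_i\phi_i\leq C\beta,\qquad\E\sum_ig_i\geq\E|D|-C\beta.
\end{align}
Condition (A) holds whenever $\phi_i\leq\delta$. The number of such updates is at least $\sum_ig_i(1-\phi_i/\delta)$, whose mean is at least $(1-w)T/\kappa-C\beta/\delta$.

Finally, a block violates (B) with probability at most $C\sqrt L/\tau$, by Markov's inequality. It holds at most $2M$ updates that satisfy (A). Removing these updates costs at most $CT\sqrt L/(\kappa\tau)$ in expectation, which proves the lemma.

\subsection{Proof of Lemma~\ref{lem:stable}}\label{app:stable}

Let $\Psi_t\triangleq(V,K,Y_1,\dots,Y_{t-1})$ and $\iota_t\triangleq I_e(A_t;X_t,\Psi_t)$. The pair $(X_t,\Psi_t)$ is a function of $(\Omega,K,A_1,\dots,A_{t-1})$. Since $\Omega,A_1,\dots,A_n$ are independent, the chain rule gives
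\begin{align}\label{eq:iota}
\sum_t\iota_t\leq I_e(A;\Omega,K)=I_e(A;K|\Omega)\leq H_e(K|\Omega).
\end{align}
We expand $H(Y|V,K)$ in two ways. Since $Y$ determines $A$,
\begin{align}
H(Y|V,K)&\leq H(A)+H(Y|A,V,K),\\
H(Y|V,K)&=\sum_t\big(H(A_t|\Psi_t)+rH(X_t|\Psi_t,A_t=1)\big).
\end{align}
Using $H(A_t|\Psi_t)\geq H(A_t)-2\iota_t$, we obtain
\begin{align}\label{eq:received}
r\sum_tH(X_t|\Psi_t,A_t=1)\leq H(Y|A,V,K)+2H_e(K|\Omega).
\end{align}

Next, we transfer this bound from received symbols to erased ones. Let $P_1$ and $P_0$ be the laws of $(X_t,\Psi_t)$ given $A_t=1$ and $A_t=0$, and let $v_t$ be their total variation distance. Applying Pinsker's inequality between each of them and their mixture gives $\iota_t\geq2r(1-r)v_t^2\geq pqv_t^2$. Consider the predictor
\begin{align}
\pi(a|\psi)\triangleq\left(1-\frac\epsilon8\right)P_1(a|\psi)+\frac{\epsilon}{8Q},
\end{align}
where $P_1(\cdot|\psi)$ is arbitrary if $\psi$ has probability zero under $P_1$. The loss $-\log_Q\pi(X_t|\Psi_t)$ lies between $0$ and $1+\log_2(8/\epsilon)$. Its mean under $P_1$ is at most $H(X_t|\Psi_t,A_t=1)+\epsilon/2$, and its mean under $P_0$ is at least $H(X_t|\Psi_t,A_t=0)$. Therefore
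\begin{align}\label{eq:transfer}
H(X_t|\Psi_t,A_t=0)-H(X_t|\Psi_t,A_t=1)\leq\frac\epsilon2+\left(1+\log_2\frac8\epsilon\right)v_t\leq\epsilon+C_\epsilon\iota_t.
\end{align}

On the event $A_t=0$, the variable $\Psi_t$ is a function of $(V,Y_{\sim t})$. Moreover, $A_t$ is independent of $(X_t,V,Y_{\sim t})$. Hence $H(X_t|V,Y_{\sim t})\leq H(X_t|\Psi_t,A_t=0)$. Summing (\ref{eq:transfer}) over $t$ and using (\ref{eq:iota}) and (\ref{eq:received}) gives (\ref{eq:stable}).

\subsection{Proof of Lemma~\ref{lem:window}}\label{app:window}

We drop the subscript $W$ from $\chi_W$ and $\sigma_W$. If $\sigma\geq\epsilon pn/2$, then (\ref{eq:window}) follows from $H(Y|A,V)\leq pn$ once $C_\epsilon\geq2/(\epsilon p)$. So assume that $n\leq\bar n$.

Change the reception probability inside the window to $r$, and keep it equal to $p$ before the window. Let $\Omega$ consist of $U$ and the earlier erasures. Let $D_r$ be the set of members of $\mathcal U$ decoded from $(V,Y)$, and let $K$ consist of $D_r$ and the contents of its members. Given $K$, only the other members of $\mathcal U$ are uncertain. Thus
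\begin{align}
H(K|A,V)\geq H(U_{\mathcal U}|V)-H(U_{\mathcal U}|A,V,K)\geq k\,\E|D_r|-\chi.
\end{align}
Since $H(Y|A,V)\leq rn$ and $K$ is a function of $(V,Y)$, we get for every $r\in[0,1]$
\begin{align}\label{eq:star}
H(Y|A,V,K)+k\,\E|D_r|\leq rn+\chi.
\end{align}

Now let $r\in[p-\gamma,p]$. Under reception probability $p$, the likelihood ratio of one reception indicator has $(1+\epsilon)$th moment
\begin{align}
p\left(\frac rp\right)^{1+\epsilon}+q\left(\frac{1-r}q\right)^{1+\epsilon}=1+\frac{\epsilon(1+\epsilon)(p-r)^2}{2pq}+O\left((p-r)^3\right)\leq\exp\left(\frac{\epsilon(1+2\epsilon)\gamma^2}{2pq}\right),
\end{align}
provided that $\gamma_\epsilon$ is small enough. By H\"older's inequality and $n\leq\bar n$, an event with probability at most $\delta$ under $p$ has probability at most $\alpha$ under $r$. We apply this, given $U$, to the event that a member of $G_W$ is not decoded. This gives $\E|G_W\setminus D_r|\leq\alpha\E|G_W|$. With (\ref{eq:star}) and $\alpha\leq1/2$, it follows that $k\E|G_W|\leq2(n+\chi)$, and hence that
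\begin{align}\label{eq:GminusD}
k\,\E|G_W\setminus D_r|\leq2\alpha n+\chi.
\end{align}
Substituting $|D_r|=|G_W|-|G_W\setminus D_r|+|D_r\setminus G_W|$ in (\ref{eq:star}) now yields
\begin{align}\label{eq:slack}
H(Y|A,V,K)+k\,\E|D_r\setminus G_W|+\chi+\alpha n\leq\sigma.
\end{align}
All terms on the left are nonnegative. By (\ref{eq:GminusD}) and (\ref{eq:slack}), the symmetric difference satisfies $\E|D_r\triangle G_W|\leq2\sigma$.

We next bound $H_e(K|\Omega)$. Given $\Omega$, the sets $G_W$ and $D_1$ are fixed, where $D_1$ is the set decoded when the window has no erasures. Since $D_r\subseteq D_1$, the variable $K$ is determined by the indicators $\one\{i\in D_r\triangle G_W\}$ for $i\in D_1$. By (\ref{eq:star}) with $r=1$, we have $\E|D_1|\leq n+\chi\leq n+\sigma$, however large $\mathcal U$ is. For any $\epsilon'\in(0,1)$, comparison with the Bernoulli$(\epsilon'/(1+\epsilon'))$ law shows that a binary variable $\xi$ satisfies
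\begin{align}\label{eq:binary}
H_e(\xi)\leq\Prob(\xi=1)\ln(1/\epsilon')+\epsilon'.
\end{align}
Therefore $H_e(K|\Omega)\leq2\sigma\ln(1/\epsilon')+\epsilon'(n+\sigma)$. We insert this and (\ref{eq:slack}) in Lemma~\ref{lem:stable}, and choose $\epsilon'$ small in terms of $\epsilon$. This gives
\begin{align}\label{eq:exit}
\sum_tH(X_t|V,Y_{\sim t})\leq2\epsilon n+C_\epsilon\sigma\qquad\text{for all }r\in[p-\gamma,p].
\end{align}

Finally, regard $H(Y|A,V)$ as a function of $r$:
\begin{align}
\varphi(r)=\sum_{\mathcal A\subseteq\{1,\dots,n\}}r^{|\mathcal A|}(1-r)^{n-|\mathcal A|}H(X_{\mathcal A}|V).
\end{align}
Differentiating in one coordinate at a time shows that $\varphi'(r)$ is the left side of (\ref{eq:exit}); this is the area theorem \cite{exit}. Since $\varphi(p-\gamma)\leq(p-\gamma)n$, integrating (\ref{eq:exit}) over $[p-\gamma,p]$ gives (\ref{eq:window}).

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

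The upper bound in (\ref{eq:order}) follows from Lemma~\ref{lem:ach} and $J\leq4L/b$. Let $z\to\infty$. In case $(i)$ we have $b=\kappa$ and $J=M$. In case $(ii)$ we have $b=B$, $m\to\infty$ and $M/m\to\infty$. In case $(iii)$ we have $b=L$ and $J=1$. In each case $Jb/L\to1$, so Lemma~\ref{lem:ach} matches (\ref{eq:sharp}).

We now prove the lower bounds. By passing to subsequences, it suffices to consider sequences of systems with $L\to\infty$, to prove (\ref{eq:sharp}) when $z\to\infty$, and to show that $\liminf(\rno-\rho_0)/\Phi>0$ when $z$ is bounded. For each system, choose a policy and a horizon $T\geq L^2$ with $\bar a_T\leq\rno+1$. Lemma~\ref{lem:decomp}, the upper bound and (\ref{eq:phi}) give
\begin{align}\label{eq:apriori}
\rno-\rho_0\geq\frac{Lw}2-o(\Phi),\qquad R+\sqrt L\leq C\Phi,\qquad w\to0.
\end{align}

{\it Adding up windows.} Let $\Theta$ be a function of $(S,U)$. Suppose that $(S,\Theta)$ determines a partition of the transmissions in $[0,T]$ into windows, together with their sets $\mathcal U$. Suppose also that Lemma~\ref{lem:window} applies to every window, under the law of $U$ given $(S,\Theta)$. This conditioning does not affect the erasures. By (\ref{eq:count}) and the chain rule,
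\begin{align}
pT(1-w)=k\,\E|D|\leq H(\Theta|S)+\E\sum_WH_W,
\end{align}
where $H_W$ is the left side of (\ref{eq:window}) for window $W$. The window lengths add up to at most $T$ in expectation. Summing (\ref{eq:window}) and using (\ref{eq:sigma}), we get
\begin{align}
w&\geq\frac\gamma p\big(1-2\epsilon-C_\epsilon(\alpha+\eta)\big),\label{eq:master}\\
\eta&\triangleq\left[1-\frac\kappa T\,\E\sum_W|G_W|\right]^++\frac1T\,\E\sum_W\chi_W+\frac{H(\Theta|S)}{\gamma T}.
\end{align}

{\it Grid windows.} In the first two cases below, $\Theta$ is constant. We cut time into half-open cells of length $\ell\leq L/2$. The transmissions in a cell form a window. Its set $\mathcal U$ consists of the updates sampled in the cell, so $\chi_W=0$. Its set $G_W$ consists of the reliable members of $\mathcal U$ whose deadline is also in the cell. A uniformly random offset of the grid separates a sampling time from its deadline with probability at most $(\Delta+\tau)/\ell$. By Lemma~\ref{lem:rel} and (\ref{eq:apriori}), some fixed offset therefore gives
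\begin{align}\label{eq:grid}
\eta\leq w+\frac{C\Phi}{\delta\tau}+\frac{\Delta+\tau}\ell.
\end{align}
We record two facts. First, $|G_W|\leq M$, since reliable updates of one source are more than $3L/4$ apart. Second, $G_W$ is empty if the window has more than $B+\ell+\tau$ transmissions. This follows from (\ref{eq:f1}) and condition (B), because the length of the window is a function of $S$.

{\it Case 1: $z$ is bounded.} Here $b=O(L^{2/3})$, so $B\leq b$ and $\Delta\leq b$ for large $L$. Take $\epsilon=1/8$ and $x=1$. Fix $\delta\leq1/4$ so small that $\alpha\leq1/2$ and $C_\epsilon\alpha\leq1/8$ in (\ref{eq:master}). For a constant $\Lambda\geq1$, use grid windows with
\begin{align}
\tau=\Lambda b,\qquad\ell=\Lambda^2b,\qquad\bar n=3\Lambda^2b.
\end{align}
For large $L$ we have $\tau\leq L/4$, $\ell\leq L/2$ and $\gamma\leq\gamma_\epsilon$. A window with $n>\bar n$ has an empty $G_W$, and hence $\sigma_W\geq pn$. So Lemma~\ref{lem:window} applies to all windows. Since $\Phi\leq b$, (\ref{eq:grid}) gives $\eta\leq o(1)+C/(\delta\Lambda)$. We fix $\Lambda$ so that $C_\epsilon\eta\leq1/8$ for large $L$. Then (\ref{eq:master}) gives $w\geq\gamma/(2p)\geq c/\sqrt b$. As $z$ is bounded, $L/\sqrt b$ is of order $\Phi$, and the claim follows from (\ref{eq:apriori}).

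In the remaining two cases $z\to\infty$. We fix $\epsilon\in(0,1/4)$ and set
\begin{align}\label{eq:params}
x^2=(1-3\epsilon)\ln z,\qquad\delta=z^{-1/2+\epsilon/4},\qquad\tau=bz^{-\epsilon/8},\qquad\bar n=(1+\epsilon)b.
\end{align}
Then $\gamma\to0$ and $\tau/b\to0$. Further,
\begin{align}\label{eq:small}
\delta e^{(1+2\epsilon)x^2/2}\leq z^{-\epsilon/4}\to0,\qquad\frac{\Phi}{\delta\tau}=z^{-\epsilon/8}\sqrt{1+\ln z}\to0.
\end{align}
In particular, $\alpha\to0$. If a window with $n>\bar n$ satisfies $k|G_W|\leq pb$, then $\sigma_W\geq p(n-b)\geq\epsilon pn/2$, and Lemma~\ref{lem:window} applies to it. In each case we construct windows that have this property and satisfy $\eta\to0$.

{\it Case 2: $z\to\infty$ and $B\geq\kappa$.} Here $\Delta=0$ and $b=\min\{B,L\}$. Use grid windows with $\ell=\epsilon b/2$. If $B\leq L$, then eventually $B+\ell+\tau\leq\bar n$, so windows with $n>\bar n$ have an empty $G_W$. If $B>L$, then $k|G_W|\leq kM=pb$. By (\ref{eq:grid}) and (\ref{eq:small}), $\eta\to0$.

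{\it Case 3: $z\to\infty$ and $B<\kappa$.} Here $b=\kappa$. One update now fills a whole window, so the windows must be aligned with the reliable updates. Number these updates in the order of their sampling times, breaking ties in a fixed way. Let $\mathcal I_i$ be the closed interval from the sampling time of the $i$th one to its deadline. It contains a transmission, since the update can be decoded in it. Let $u_i$ and $v_i$ be the indices of its first and last transmissions. By (\ref{eq:f1}) and (B),
\begin{align}\label{eq:one}
n(\mathcal I_i)\leq B+\Delta+2\tau=\kappa+2\tau.
\end{align}

Suppose that $\mathcal I_{i-1}$ and $\mathcal I_i$ intersect. Their union $\mathcal I$ lies in $\mathcal J_h$, where $h$ is the block of update $i-1$. Given $(S,U)$, we have $\nu(\mathcal I)\geq2$ with probability at least $1-2\delta\geq1/2$. By (\ref{eq:f2}) and (B), it follows that $\frac12(2\kappa-n(\mathcal I))\leq\tau$, that is, $n(\mathcal I)\geq2\kappa-2\tau$. Comparing this with (\ref{eq:one}), and using $4\tau<\kappa$, we find
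\begin{align}\label{eq:overlap}
n(\mathcal I_{i-1}\cap\mathcal I_i)\leq6\tau,\qquad u_{i-1}<u_i,\qquad v_{i-1}<v_i.
\end{align}
These relations clearly hold for disjoint intervals as well.

Let $\Theta$ be the pair of sets $\{u_i\}$ and $\{v_i\}$. By (A), $\E|G|\leq2\E|D|\leq2T/\kappa$. Applying (\ref{eq:binary}) with $\epsilon'=1/\kappa$ to the membership indicators of the two sets gives
\begin{align}\label{eq:theta}
H(\Theta|S)\leq\frac{CT\ln\kappa}\kappa=o(\gamma T),
\end{align}
because $\gamma\geq c/\sqrt\kappa$.

Say that an update has {\it class} $u$ if $u$ is the first transmission at or after its sampling time. Updates sampled after the last transmission form a final class. Let $U^{(u)}$ be the contents of class $u$. Window $i$ consists of transmissions $v_{i-1}+1,\dots,v_i$, with $v_0=0$. Its set $\mathcal U$ is class $u_i$, and its set $G_W$ holds only the $i$th reliable update. Any remaining transmissions form one more window, with empty $\mathcal U$. Thus $k|G_W|\leq k=pb$ for all windows, and $\sum_W|G_W|=|G|$.

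It remains to bound $\chi_W$. The symbols sent before $u_i$ are functions of the earlier classes $U^{(<u_i)}$. By (\ref{eq:overlap}), at most $6\tau$ other symbols precede window $i$. Hence, for each value of $(S,\Theta)$,
\begin{align}
\chi_W\leq6\tau+\Big(k\,|\text{class }u_i|-H\big(U^{(u_i)}\big|U^{(<u_i)}\big)\Big).
\end{align}
The term in parentheses is nonnegative for every class, and the classes $u_i$ are distinct. By the chain rule, its sum over all classes is the amount by which the entropy of $U$ falls short of the uniform entropy. This amount has mean $I(U;\Theta|S)=H(\Theta|S)$. Therefore
\begin{align}
\E\sum_W\chi_W\leq\frac{12\tau T}\kappa+H(\Theta|S)=o(T).
\end{align}
Together with Lemma~\ref{lem:rel}, (\ref{eq:apriori}), (\ref{eq:small}) and (\ref{eq:theta}), this shows that $\eta\to0$.

In both Cases 2 and 3, (\ref{eq:apriori}), (\ref{eq:master}) and (\ref{eq:params}) now give
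\begin{align}
\liminf\frac{\rno-\rho_0}\Phi\geq(1-2\epsilon)\lim\frac{L\gamma}{2p\Phi}=\frac{1-2\epsilon}2\sqrt{\frac qp}\sqrt{\frac{1-3\epsilon}{1+\epsilon}}.
\end{align}
Letting $\epsilon\to0$ proves (\ref{eq:sharp}), and with it the theorem.

\subsection{Proof of Theorem~\ref{thm:fb}}\label{app:fb}

The lower bound follows from Lemma~\ref{lem:decomp}, since $w$ and $R$ are nonnegative.

For the upper bound, let $B'=\min\{B,\lceil\kappa\rceil\}$ and serve the sources cyclically. When the battery level reaches $B'$, sample the next source. Send its $k$ symbols uncoded, as early as energy allows, and repeat each one until it is received. The number $v$ of transmissions used is negative binomial, with mean $\kappa$ and variance $kq/p^2$. The update is decoded after $[v-B']^+$ energy arrivals, and the level returns to $B'$ after exactly $v$ arrivals.

A gap thus spans a number of arrivals that is the sum of $M$ independent copies of $v$. Hence $\E[y]=L$ and $\E[y^2]=L^2+L/p$. The delay of an update is independent of the preceding gaps, and has mean at most $\Delta+\sqrt{kq}/p$. By (\ref{eq:renewal}),
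\begin{align}
\rfb\leq\rho_0+\frac1{2p}+\frac{\sqrt{kq}}p\leq\rho_0+\frac{2\sqrt k}p.
\end{align}
Since $k\leq L$, (\ref{eq:phi}) gives $\rfb-\rho_0=o(\Phi)$ uniformly as $L\to\infty$. This proves the last statement of the theorem.

\end{document}
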